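\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label={\upshape(\roman*)}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\MM}{\mathbf{MM}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\DG}{\mathcal{DG}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
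\newcommand{\rap}{\stackrel{+}{\rightarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Jac}{Jac}

\title{Relative $1$-motives from their stalks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pepin Lehalleur proved two theorems on rational $1$-motives over a base scheme. First, the $t$-structure generated by Deligne $1$-motives is non-degenerate and contains them in its heart, as a full subcategory when the base is regular. Second, the motivic Picard functor $\omega^1$ preserves compact objects. We give short proofs of both, starting from the classical theory over a perfect field. The proofs use no Picard complexes, N\'eron--Severi sheaves, weight truncations or negative $K$-theory. The first theorem is obtained without assuming the base excellent.
\end{abstract}

\tableofcontents

\section*{Introduction}
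\addcontentsline{toc}{section}{Introduction}

Let $\DA(S)$ be the triangulated category of rational motives over a noetherian finite-dimensional scheme $S$. Its compact objects are expected to carry a motivic $t$-structure. One place where this expectation can be tested is the subcategory $\DA_1(S)$ generated by motives of smooth relative curves, which should be governed by the category $\CM_1(S)$ of Deligne $1$-motives. Over a field, this is classical.

\begin{theo}[Voevodsky, Orgogozo, Barbieri-Viale--Kahn, Ayoub]\label{theo:field}
Let $k$ be a perfect field.
\begin{enumerate}
\item The category $\CM_1(k)$ is abelian, with $\mathrm{Ext}^n=0$ for $n\geq2$, and $\Sigma^\infty$ extends to an equivalence $D^b(\CM_1(k))\simeq\DA_{1,c}(k)$ \cite[3.2.2, 3.2.4, 3.4.1]{Org}. The standard $t$-structure is the restriction of a $t$-structure on $\DA_1(k)$ generated by compact objects \cite[\S3]{Ay2}.
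\item For a smooth projective geometrically connected curve $C$, there is a decomposition $M_k(C)\simeq\Q\oplus\Sigma^\infty\Jac(C)_\Q\oplus\Q(1)[2]$ \cite[\S3.4]{Voe}.
\item For $X$ smooth and proper, the internal Hom from $M_k(X)$ to $\Q(1)$, computed in effective motives, lies in $\DA_{1,c}(k)$ \cite[\S5.1]{BVK}.
\end{enumerate}
\end{theo}

The relative theory is due to Pepin Lehalleur \cite{PL}. He defines a $t$-structure $t_{\MM,1}(S)$ on $\DA_1(S)$, with heart $\MM_1(S)$, and a functor $\omega^1$ from cohomological motives to cohomological $1$-motives (see Section~\ref{sec:defs}). His main results are the following two theorems, the first of which he proves for $S$ excellent.

\begin{theo}\label{theo:t}
Let $S$ be a noetherian finite-dimensional scheme.
\begin{enumerate}
\item Over a perfect field, $t_{\MM,1}$ is the $t$-structure of Theorem~\ref{theo:field}.
\item The $t$-structure $t_{\MM,1}(S)$ is non-degenerate.
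\item The functor $\Sigma^\infty$ sends $\CM_1(S)$ to $\MM_1(S)$. For $S$ regular, it is fully faithful.
\item If $G$ is a smooth commutative $S$-group scheme with connected fibres, then $\Sigma^\infty G_\Q[-1]$ belongs to $\MM_1(S)$.
\end{enumerate}
\end{theo}

\begin{theo}\label{theo:omega}
If $S$ is noetherian, finite-dimensional, excellent and admits resolution of singularities by alterations, then $\omega^1:\DA^{\coh}(S)\to\DA^1(S)$ preserves compact objects.
\end{theo}

In \cite{PL}, both theorems depend on a formula for $\omega^1f_*\Q$ in terms of the Picard complex of $f$, which requires a study of Picard and N\'eron--Severi sheaves in families. Theorem~\ref{theo:t} then takes a computation in nine cases and a vanishing theorem for negative homotopy $K$-theory. Vaish \cite{V1} gave a second construction of $\omega^1$ on compact objects, by gluing $t$-structures given at the points of $S$. It relies on a vanishing result from his work on weight truncations \cite{V2}, which is built on Murre's projectors. Further developments are in \cite{PL2,Ruimy}.

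The proofs given here rest on three observations.
\begin{itemize}
\item For $\omega^1$, it is easier to make the cone of the counit orthogonal to all smooth schemes than to curves alone. This stronger condition is preserved by every direct image, and the coniveau spectral sequence spreads it out from a generic point (Proposition~\ref{prop:spread}). The only fact about families needed for this step is Stein factorisation.
\item A morphism in $\DA$ between Deligne $1$-motives, over any scheme, is determined at the generic points. Applied to a compactified curve, this shows in one step that a compact motive whose stalks are Deligne $1$-motives lies in the heart (Theorem~\ref{theo:heart}).
\item An infinitely connective object is zero because its stalks are.
\end{itemize}
The formula involving the Picard complex is not needed, and we do not reprove it.

Several ingredients are borrowed. From \cite{PL} come the punctual description of $1$-motives, the use of Frobenius twists, the lifting and compactification of curves, the reduction to regular schemes by $h$-descent, and the reduction to generic points by purity. Orthogonality to all smooth schemes is also noticed there, over a field. The idea of obtaining $\omega^1$ by spreading out the field case is Vaish's. Lemma~\ref{lem:alter} follows \cite[\S2.2]{Ay1}, and the final induction for $\omega^1$ is a variant of the one of Ayoub and Zucker for $\omega^0$ \cite{AZ}. No result of \cite{PL,PL2,V1,V2} is assumed.

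\subsection*{Structure of this paper}

Section~\ref{sec:one} describes $1$-motives by their stalks. Section~\ref{sec:picard} proves Theorem~\ref{theo:omega} and Section~\ref{sec:t} proves Theorem~\ref{theo:t}; they can be read in either order. Appendices~\ref{app:deligne} and~\ref{app:coniveau} contain two standard lemmas.

\section*{Background, conventions and notations}
\addcontentsline{toc}{section}{Background, conventions and notations}

\subsection*{Triangulated categories}

We index $t$-structures homologically. For a family $\CG$ of compact objects, $\langle\CG\rangle$ and $\lla\CG\rra$ are the thick and the localising subcategory it generates. The former consists of the compact objects of the latter; a subscript $c$ indicates compact objects. We write $\langle\CG\rangle_+$ for the closure of $\CG$ under extensions, direct factors and $[1]$, and $\lla\CG\rra_+$ when small sums are allowed as well. The $t$-structure generated by $\CG$ \cite[2.1.70]{Ay1} has $\lla\CG\rra_+$ as its objects $\geq0$, and $N\leq0$ means that $\Hom(G,N[n])=0$ for all $G\in\CG$ and $n<0$.

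\subsection*{Schemes}

Schemes are noetherian and finite-dimensional, and smooth morphisms are of finite type; lattices are the only exception. A scheme $S$ \emph{admits resolution of singularities by alterations} if, for every separated $X$ of finite type over $S$ and every nowhere dense closed $T\subset X$, there is a projective alteration $X'\to X$ with $X'$ regular in which the preimage of $T$ is a strict normal crossing divisor. This holds for fields and for $\Z$ \cite{dJ}.

Let $k$ be a field of positive characteristic. A variety or algebraic group $X$ over $k^\perf$ is defined over a subfield $k'$ with $k'^q\subset k$, for some power $q$ of the characteristic. Its \emph{Frobenius twist} $X^{(q)}$ is therefore defined over $k$, and the relative Frobenius $X\to X^{(q)}$ is finite, surjective and radicial.

\subsection*{Triangulated categories of motives}

We write $\DA(S)=\DA^{\text{\'et}}(S,\Q)$, and $M_S(X)=f_\sharp\Q$ for $f:X\to S$ smooth. For $M,N\in\DA(S)$ and an $S$-scheme $T$, we denote the pullback by $N_T$ and put
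\[
\Hom^n_T(M,N)=\DA(T)(M_T,N_T[n]),\qquad H^n(T,N)=\Hom^n_T(\Q,N).
\]
We use the six operations freely \cite{Ay1,CD}. In particular, $f^*$ and $f_!$ preserve compact objects, motives of smooth proper schemes are dualisable, and dualisable motives are compact. We also need the following facts.
\begin{itemize}
\item \emph{Continuity} \cite[\S3]{AyEt}. If $X=\lim X_\lambda$ is a cofiltered limit with affine transition maps, then $\DA_c(X)$ is the $2$-colimit of the $\DA_c(X_\lambda)$.
\item \emph{Separation} \cite[3.9]{AyEt}. Pullback along a finite surjective radicial morphism is an equivalence. With continuity, this identifies $\DA(k)$ with $\DA(k^\perf)$.
\item \emph{Stalks} \cite[3.24]{AyEt}. If $N\in\DA(S)$ and $N_s=0$ for all $s\in S$, then $N=0$.
\item \emph{Absolute purity} \cite[14.4.1]{CD}. For a closed immersion $i$ of codimension $c$ between regular schemes, $i^!\Q\simeq\Q(-c)[-2c]$.
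\item \emph{$h$-descent} \cite[14.3.4]{CD}. For an $h$-hypercover $X_\bullet\to X$ of an excellent scheme, the complex computing $\Hom^*_X(M,N)$ is the homotopy limit of the complexes computing $\Hom^*_{X_p}(M,N)$.
\item \emph{Group schemes} \cite[2.6, 2.7, 3.3]{AHPL}. On smooth commutative group schemes, the functor $G\mapsto\Sigma^\infty G_\Q$ is additive and sends short exact sequences to triangles. It commutes with arbitrary pullback, because $G_\Q$ has a resolution by sums of sheaves $\Q(G^a)$ whose differentials are universal combinations of maps $G^a\to G^b$. If $G$ has connected fibres, $\Sigma^\infty G_\Q$ is a direct factor of $M_S(G)$. For $G=\Gm$ it is $\Q(1)[1]$.
\end{itemize}
Over a perfect field, $\DM^{\mathrm{eff}}(k,\Q)$ is identified with the localising subcategory of $\DA(k)$ generated by the $M_k(X)$, compatibly with motives of groups, by \cite[16.2.22]{CD}, \cite{Canc} and \cite[2.10]{AHPL}. Theorem~\ref{theo:field} is to be read through this identification.

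\section{Triangulated categories of $1$-motives}\label{sec:one}

\subsection{Definitions}\label{sec:defs}

Following \cite{PL}, and letting $f:X\to S$ vary, we put
\begin{align*}
\DA^\coh(S)&=\lla f_*\Q\mid f\text{ proper}\rra,\\
\DA^1(S)&=\lla f_*\Q\mid f\text{ proper of relative dimension}\leq1\rra,\\
\DA_1(S)&=\lla f_\sharp\Q\mid f\text{ smooth of relative dimension}\leq1\rra.
\end{align*}
The functor $\omega^1$ is the right adjoint of the inclusion $\DA^1(S)\subset\DA^\coh(S)$.

A Deligne $1$-motive over $S$ is a complex $[L\to G]$ in degrees $0$ and $-1$, where $L$ is a lattice (\'etale locally isomorphic to $\Z^r$) and $G$ is an extension of an abelian scheme by a torus. Tensoring morphisms with $\Q$ and splitting idempotents gives $\CM_1(S)$. All our statements pass to direct factors, so the last step can be ignored.

The functor $\Sigma^\infty:\CM_1(S)\to\DA(S)$ commutes with pullback and takes dualisable, hence compact, values. Indeed, both assertions are \'etale local, and locally $\Sigma^\infty[L\to G]$ is an iterated extension of copies of $\Q$, of $\Q(1)$ and of $\Sigma^\infty A_\Q[-1]$, with $A$ an abelian scheme. The $t$-structure $t_{\MM,1}(S)$ on $\DA_1(S)$ is the one generated by
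\[
\DG_S=\{e_\sharp M\mid e:U\to S\text{ \'etale},\ M\in\Sigma^\infty\CM_1(U)\}.
\]
This family lies in $\DA_{1,c}(S)$ by Proposition~\ref{prop:punctual} below.

\begin{defi}
A motive $N\in\DA(S)$ is \emph{acyclic} if $H^*(Y,N)=0$ for every smooth $S$-scheme $Y$.
\end{defi}

Acyclic motives form a thick subcategory, which is right orthogonal to $\DA_1(S)$. They are stable under every $f_*$ by adjunction, and under $N\mapsto N(-1)$ by the projective bundle formula for $\PP^1_Y$. If $N\in\DA_c(k)$ is acyclic, then continuity and separation give $H^*(K,N)=0$ whenever $K$ is the function field of a smooth $k$-variety or an algebraic closure of $k$.

\subsection{Over a field}

\begin{defi}
For a field $k$, let $\CH(k)\subset\DA_c(k)\simeq\DA_c(k^\perf)$ be the essential image of $\CM_1(k^\perf)$. For a scheme $S$, put
\[
\CH(S)=\{N\in\DA_c(S)\mid N_s\in\CH(s)\text{ for all }s\in S\}.
\]
A \emph{basic curve} $p:C\to\Spec k$ and its \emph{basic motives} are either
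\begin{itemize}
\item $C=\PP^1_l$, for $e:\Spec l\to\Spec k$ finite separable, with $e_\sharp\Q$ and $e_\sharp\Q(1)$; or
\item $C$ smooth, projective, geometrically connected of genus $\geq2$, with $h(C)=\Sigma^\infty\Jac(C)_\Q[-1]$.
\end{itemize}
\end{defi}

Since $M_k(C)=p_*\Q(1)[2]$, Theorem~\ref{theo:field}(ii) shows that
\begin{equation}\label{eq:factor}
\text{a basic motive is a direct factor of }p_*\Q(\epsilon)[\delta]\text{ for some }\epsilon,\delta\in\{0,1\}.
\end{equation}

\begin{lemma}\label{lem:field}
Let $k$ be a field.
\begin{enumerate}
\item For $e$ finite separable, $e_\sharp$ preserves $\CH$. The class $\CH(k)$ is the closure of the basic motives under extensions and direct factors.
\item The category $\langle\CH(k)\rangle$ equals $\DA_{1,c}(k)$, is generated by the $M_k(C)$ with $C$ basic, and contains $\DA^1_c(k)(1)$.
\item For $M,K\in\CH(k)$, $n<0$ and $c\geq0$, we have $\Hom^n_k(M,K(-c))=0$.
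\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Theorem~\ref{theo:field}(i), $\CH(k)$ is the heart of a bounded $t$-structure on $\DA_{1,c}(k^\perf)$. The functor $e^*$ is $t$-exact, hence so is its two-sided adjoint $e_\sharp=e_*$. Thus $\CH(k)$ contains the stated closure.

Conversely, a Deligne $1$-motive over $k^\perf$ is an iterated extension of a lattice, an abelian variety and a torus. The motive $K$ of the lattice or of the torus is a direct factor of $e_\sharp e^*K$, which is a sum of basic motives when $e$ splits it. The abelian variety is isogenous to a Frobenius twist $A$ defined over $k$. By \cite[Theorem 11]{Katz}, $A\times A$ is a quotient of the Jacobian of a smooth projective geometrically connected curve $C$, whose genus is at least $2$ if $A\neq0$. Hence $\Sigma^\infty A_\Q[-1]$ is a direct factor of $h(C)$.

(ii) Basic motives are direct factors of shifts of the $M_k(C)$. So we have inclusions
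\[
\langle\CH(k)\rangle\subset\langle M_k(C)\mid C\text{ basic}\rangle\subset\DA_{1,c}(k)\subset\DA_{1,c}(k^\perf)=\langle\CH(k)\rangle.
\]
A reduced proper $k^\perf$-scheme of dimension $\leq1$ is stratified by smooth curves $V$ and points. For these strata, $f_!\Q(1)$ is $M(V)[-2]$ or $e_\sharp\Q(1)$. The last assertion follows by localisation.

(iii) We may assume that $K$ is basic. It suffices to see that $K(-c)$ is either in $\CH(k)$ or acyclic. For the first kind of basic motive, this holds because $\Q(-1)$ is acyclic (Corollary~\ref{cor:weight0}). For the second kind, let $Y$ be smooth and connected. By the same corollary, $H^*(Y,p_*\Q)=H^*(Y\times C,\Q)$ is one-dimensional. In the decomposition
\[
p_*\Q\simeq\Q\oplus h(C)(-1)[-1]\oplus\Q(-1)[-2],
\]
the first factor already accounts for this dimension. So $h(C)(-1)$ is acyclic, and so are its negative twists.
\end{proof}

By (i) and base change, $\DG_S\subset\CH(S)$ for every scheme $S$.

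\subsection{Continuity}

Let $s\in S$. In what follows, $V$ runs through the non-empty open subschemes of the reduced closure of $s$, and $u:V\to S$ is the immersion. By continuity, any $K\in\DA_c(s)$ extends to a compact motive $K_V$ for small $V$, and two extensions become isomorphic for smaller $V$.

Let $\CP\subset\DA(S)$ be a class containing $0$ and stable under extensions and direct factors. Put
\[
\CP_s=\{K\in\DA_c(s)\mid u_!K_V\in\CP\text{ for all sufficiently small }V\}.
\]

\begin{lemma}\label{lem:devissage}
The class $\CP_s$ is stable under extensions and direct factors, and is thick if $\CP$ is. If $N\in\DA_c(S)$ and $N_s\in\CP_s$ for all $s\in S$, then $N\in\CP$.
\end{lemma}

\begin{proof}
Triangles and retractions spread out by continuity, which gives the first assertion. For the second, we show by noetherian induction that $i_*N_Z\in\CP$ for every reduced closed subscheme $i:Z\to S$. Let $s$ be a generic point of $Z$, and take $V$ so small that it is open in $Z$ and $u_!N_V\in\CP$. Then $i_*N_Z$ is an extension of the direct image of $N_{Z\setminus V}$ by $u_!N_V$.
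\end{proof}

To apply this, we need two ways of extending a basic curve.

\begin{lemma}\label{lem:curves}
Let $C$ be a basic curve over $s\in S$.
\begin{enumerate}
\item There are an \'etale morphism $W\to S$ and a point $w$ over $s$, with the same residue field, such that $C$ extends to a smooth projective curve over $W$. If $C=\PP^1_l$, this curve is the projective line over a finite \'etale $W$-scheme.
\item For small $V$, a smooth projective model $p:C_V\to V$ admits a dense open $S$-immersion $j:C_V\to\bar C$, with $q:\bar C\to S$ proper of relative dimension $\leq1$. In particular $u_!p_*=q_*j_!$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It is enough to lift $C$ to the henselisation of $S$ at $s$. Finite separable extensions lift. A curve of genus $\geq2$ gives a point of the Hilbert scheme of smooth tricanonical curves. This scheme is smooth over $\Z$ \cite[Corollary 1.7]{DM}, so the point lifts by Hensel's lemma.

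(ii) For small $V$ there is a finite morphism $C_V\to\PP^1_V$. By Zariski's main theorem, $C_V$ is a dense open subscheme of a scheme finite over $\PP^1_S$.
\end{proof}

\begin{prop}\label{prop:punctual}
Let $S$ be a scheme. Then $\CH(S)\subset\langle\DG_S\rangle_+$, and
\[
\langle\DG_S\rangle=\DA_{1,c}(S)=\DA^1_c(S)(1)=\{N\in\DA_c(S)\mid N_s\in\langle\CH(s)\rangle\text{ for all }s\in S\}.
\]
In particular, $\DA^1(S)=\DA_1(S)(-1)$, and $\DA_{1,c}$ is stable under $u_!$ for every immersion $u$.
\end{prop}

\begin{proof}
Let $K$ be a basic motive over $s$, and choose $W$ as in Lemma~\ref{lem:curves}(i). The finite \'etale cover, or the relative Jacobian, extends $K$ to a motive $K'$ on $W$ such that $(W'\to S)_\sharp K'\in\DG_S$ for all open $W'\subset W$. Over the closure of $s$, the morphism $W\to S$ is an open immersion near $w$. So for all small $V$ there is an open $W'\subset W$ containing $w$ whose restriction to the closure of $s$ is $V$. Localisation gives a triangle
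\[
(W'\setminus V\to S)_\sharp K'\to(W'\to S)_\sharp K'\to u_!K'_V\rap.
\]
Hence $K\in\CP_s$ for $\CP=\langle\DG_S\rangle_+$. The first assertion follows from Lemmas~\ref{lem:field}(i) and~\ref{lem:devissage}.

Let now $\CP$ be one of the first three categories in the statement. It is contained in the fourth by base change and Lemma~\ref{lem:field}. For the converse, we must show that $\CP_s$ contains generators of $\langle\CH(s)\rangle$. For $\langle\DG_S\rangle$, this has just been done. For $\DA_{1,c}(S)$, use the same triangle with $K'$ the motive of the lifted curve. For $\DA^1_c(S)(1)$, Lemma~\ref{lem:curves}(ii) gives $u_!M_V(C_V)=q_*j_!\Q(1)[2]$. This lies in $\DA^1_c(S)(1)$ by localisation, since $\bar C$ and $\bar C\setminus C_V$ are proper of relative dimension $\leq1$.
\end{proof}

\section{Motivic Picard functor}\label{sec:picard}

\subsection{Permanence properties}

\begin{lemma}\label{lem:alter}
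\begin{enumerate}
\item If $S$ admits resolution of singularities by alterations and $i:Z\to S$ is a closed immersion, then $i^!\DA^\coh_c(S)\subset\DA^\coh_c(Z)$.
\item For any field $k$, we have $\DA^\coh_c(k)=\langle f_*\Q\mid f\text{ smooth and proper}\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a proper morphism $f:X\to S$ good if $X$ is regular and connected and $f^{-1}(Z)$ is either $X$ or a strict normal crossing divisor, possibly empty. Let $\CP$ be the thick subcategory generated by the $f_*\Q$ with $f$ good. We first show, by induction on $\dim X$, that $f_*\Q\in\CP$ for every proper $f:X\to S$.

We may assume that $X$ is reduced. Altering its irreducible components gives $g:X'\to X$, where $X'$ is a disjoint union of good $S$-schemes. Over a dense open $U\subset X$, with preimage $U'$, the morphism $g$ is finite, surjective, and the composite of a radicial and an \'etale morphism. So $(U\to S)_!\Q$ is a direct factor of $(U'\to S)_!\Q$. Both $X'\setminus U'$ and $X\setminus U$ have dimension less than $\dim X$. By localisation and induction, $\CP$ contains $(U'\to S)_!\Q$, hence $(U\to S)_!\Q$, hence $f_*\Q$.

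(i) It remains to treat $i^!f_*\Q$ for $f$ good. The case $f^{-1}(Z)=X$ is clear. Otherwise, let $a:D\to X$ be the divisor, and let $a_I:D_I\to X$ be the intersections of its components. By Mayer--Vietoris for closed covers, $a_*\Q\in\langle a_{I*}\Q\rangle$. Applying $\underline{\Hom}(-,\Q)$ and absolute purity gives $a_*a^!\Q\in\langle a_{I*}\Q(-|I|)\rangle$. Negative twists preserve $\DA^\coh_c$ by the projective bundle formula. Thus $i^!f_*\Q=i^*f_*a_*a^!\Q$ lies in $\DA_c^\coh(Z)$.

(ii) Over $k^\perf$, good schemes are smooth and proper. Replacing such a scheme by a Frobenius twist defined over $k$ does not change $f_*\Q$.
\end{proof}

\subsection{The functor $\omega^1$ over a field}

\begin{defi}
An \emph{approximation} of $N\in\DA^\coh_c(S)$ is a morphism $A\to N(1)$ with $A\in\DA_{1,c}(S)$ and with acyclic cone.
\end{defi}

Given an approximation, Proposition~\ref{prop:punctual} shows that $A(-1)\in\DA^1_c(S)$ and that the cone of $A(-1)\to N$ is right orthogonal to $\DA^1(S)$. So $\omega^1N\simeq A(-1)$ is compact. To prove Theorem~\ref{theo:omega}, it is therefore enough to construct approximations.

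\begin{lemma}\label{lem:approx_field}
Over a field $k$, every $N\in\DA^\coh_c(k)$ has an approximation.
\end{lemma}

\begin{proof}
By separation and Lemma~\ref{lem:field}(ii), we may assume that $k$ is perfect. Let $\nu$ be the right adjoint of the inclusion $\DM^{\mathrm{eff}}(k,\Q)\subset\DA(k)$. The cone of $\nu(N(1))\to N(1)$ is acyclic by adjunction. It remains to see that $\nu(N(1))\in\DA_{1,c}(k)$. By Lemma~\ref{lem:alter}(ii), we may take $N=f_*\Q$ with $f:X\to\Spec k$ smooth and proper. Then $\nu(N(1))$ is the internal Hom of Theorem~\ref{theo:field}(iii).

We recall why that object is a compact $1$-motive. It equals $Rf_*\Gm\otimes\Q[-1]$. On regular schemes, $H^n_{\text{\'et}}(-,\Gm)$ is torsion for $n\geq2$, so only $f_*\Gm$ and $R^1f_*\Gm$ contribute. The first is a torus. The second, as a sheaf on smooth $k$-schemes, is an extension of the finitely generated N\'eron--Severi group by the Picard variety.
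\end{proof}

\subsection{Finiteness of the motivic Picard functor}

\begin{prop}\label{prop:spread}
Let $S$ be regular and connected, with generic point $\eta$, and let $B$ belong to $\langle f_*\Q\mid f:X\to S\text{ smooth and proper}\rangle$. If $B_\eta(1)$ is acyclic, then so is $B(1)$.
\end{prop}

\begin{proof}
We claim that, for every morphism $x\to S$ from the spectrum of a field,
\begin{equation}\label{eq:vanish}
H^*(x,B(-c))=0\qquad\text{for all }c\geq0.
\end{equation}
For $c>0$, this holds for each generator $f_*\Q$ by Corollary~\ref{cor:weight0}. For $c=0$, a trace argument lets us assume that $x$ is algebraically closed. Let $S'$ be the strict henselisation of $S$ at $x$. Let $\bar\eta$ be an algebraic closure of its generic point; it is also an algebraic closure of $\eta$. Consider the restriction maps
\[
H^*(x,B)\longleftarrow H^*(S',B)\longrightarrow H^*(\bar\eta,B).
\]
For a generator $f_*\Q$, the three groups are $H^*(-,\Q)$ of the regular schemes $X_x$, $X_{S'}$ and $X_{\bar\eta}$. These schemes have the same connected components, because the Stein factorisation of $f$ is finite \'etale over $S$ and so splits over $S'$. By Corollary~\ref{cor:weight0}, both maps are bijective for the generators, and hence for $B$. The right-hand group vanishes since $B_\eta=B_\eta(1)(-1)$ is acyclic. This proves \eqref{eq:vanish}.

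Now let $Y$ be smooth over $S$. By Lemma~\ref{lem:coniveau}, it suffices to show that $H^*(y,B(1-c))=0$ for every point $y\in Y$ of codimension $c$. For $c\geq1$, this is \eqref{eq:vanish}. For $c=0$, the point $y$ is a generic point of the smooth $\eta$-scheme $Y_\eta$, and the hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:omega}]
We show by noetherian induction on $S$ that every $N\in\DA^\coh_c(S)$ has an approximation. We may assume that $S$ is reduced. Let $\eta$ be a generic point. As $S$ is excellent, $\eta$ has a regular connected open neighbourhood $j:U\to S$.

By Lemma~\ref{lem:approx_field}, $N_\eta$ has an approximation. After shrinking $U$, it extends by continuity to a triangle
\[
A\to j^*N(1)\to B(1)\rap,\qquad A\in\DA_{1,c}(U).
\]
The motive $B_\eta$ is compact and cohomological. By Lemma~\ref{lem:alter}(ii) and continuity, $B$ satisfies the hypotheses of Proposition~\ref{prop:spread} once $U$ is small enough. Thus $B(1)$ is acyclic.

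Let $i:Z\to S$ be the complement of $U$, and let $N'$ be the cone of $j_!A(-1)\to N$. Then $j^*N'\simeq B$, and $N'\in\DA^\coh_c(S)$ by Proposition~\ref{prop:punctual}. By Lemma~\ref{lem:alter}(i) and induction, there is an approximation $A'\to i^!N'(1)$. Let $E$ be the cone of the composite
\[
i_*A'\to i_*i^!N'(1)\to N'(1).
\]
The cone of the first arrow is $i_*$ of an acyclic motive, and the cone of the second is $j_*B(1)$. So $E$ is acyclic. The fibre of the composite $N(1)\to N'(1)\to E$ is an extension of $i_*A'$ by $j_!A$. It lies in $\DA_{1,c}(S)$ by Proposition~\ref{prop:punctual}, and is the required approximation.
\end{proof}

\section{Motivic $t$-structure}\label{sec:t}

\subsection{Morphisms between Deligne $1$-motives}

\begin{prop}\label{prop:rigid}
Let $X$ be a scheme and $M,M'\in\Sigma^\infty\CM_1(X)$. Then $\Hom^n_X(M,M')=0$ for $n<0$, and restriction to the generic points
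\[
\Hom^0_X(M,M')\to\prod_\eta\Hom^0_\eta(M,M')
\]
is injective. If $X$ is regular, it is bijective.
\end{prop}

\begin{proof}
Suppose that $X$ is regular, and apply Lemma~\ref{lem:coniveau} to $M^\vee\otimes M'$. In total degree $n$, a point $x$ of codimension $c$ contributes $\Hom^{n-2c}_x(M,M'(-c))$. This vanishes for $n<2c$ by Lemma~\ref{lem:field}(iii). So nothing contributes in negative degrees, and only generic points contribute in degrees $0$ and $1$. The assertions follow.

Suppose next that $X$ is of finite type over $\Z$. Affine open covers and alterations provide an $h$-hypercover $X_\bullet\to X$ with regular terms, such that $X_0\to X$ sends generic points to generic points. The groups $\Hom^n_{X_p}(M,M')$ vanish for $n<0$. By $h$-descent the same holds over $X$, and $\Hom^0_X(M,M')$ injects into $\Hom^0_{X_0}(M,M')$. This settles this case.

In general, write $X=\lim X_\lambda$, with $X_\lambda$ of finite type over $\Z$, affine transition maps, and $X\to X_\lambda$ dominant \cite[C.9]{TT}. A Deligne $1$-motive is given by finitely presented descent data on an \'etale cover splitting its lattice and its torus. So $M$ and $M'$ come from some $X_\lambda$, and continuity gives the vanishing. A morphism $\alpha:M\to M'$ comes from some $\alpha_\lambda$. Each generic point of $X_\lambda$ lies under a generic point of $X$, and extension of perfect fields is faithful on Deligne $1$-motives. By Theorem~\ref{theo:field}(i), if $\alpha$ vanishes at the generic points, so does $\alpha_\lambda$. Hence $\alpha_\lambda=0$.
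\end{proof}

\subsection{Deligne $1$-motives and the heart}

\begin{theo}\label{theo:heart}
For every scheme $S$, we have $\CH(S)\subset\MM_1(S)$. In particular, $\DG_S\subset\MM_1(S)$.
\end{theo}

\begin{proof}
By Proposition~\ref{prop:punctual}, objects of $\CH(S)$ lie in $\DA_1(S)$ and are $\geq0$. It remains to show that they lie in
\[
\CP=\{N\mid\Hom^n_U(M,N)=0\text{ for all }U\to S\text{ \'etale},\ M\in\Sigma^\infty\CM_1(U),\ n<0\}.
\]
By Lemmas~\ref{lem:field}(i) and~\ref{lem:devissage}, it is enough to show that $u_!K_V\in\CP$ when $K$ is a basic motive over a point $s$ and $V$ is small.

Choose $j:C_V\to\bar C$ and $q:\bar C\to S$ as in Lemma~\ref{lem:curves}(ii). By \eqref{eq:factor} and continuity, $u_!K_V$ is a direct factor of $q_*j_!\Q(\epsilon)[\delta]$ for small $V$. Fix $U$, $M$ and $n<0$. Put $X=\bar C\times_SU$ and $m=n+\delta\leq0$. Adjunction gives maps
\[
\Hom^n_U(M,u_!K_V)\hookrightarrow\Hom^m_X(M,j_!\Q(\epsilon))\to\Hom^m_X(M,\Q(\epsilon)).
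\]
The kernel of the second map is a quotient of $\Hom^{m-1}_Y(M,\Q(\epsilon))$, where $Y=(\bar C\setminus C_V)\times_SU$. As $\Q(\epsilon)$ is a Deligne $1$-motive, this group vanishes by Proposition~\ref{prop:rigid}. So the composite is injective.

Let $\alpha$ be an element of the first group. Its image $\beta$ in the last one factors as
\[
M_X\xrightarrow{\ \alpha_X\ }(u_!K_V)_X[n]\to\Q(\epsilon)[m].
\]
A generic point $x$ of $X$ lies over $s$. At such a point the first arrow belongs to $\Hom^n_x(M,K)$, which is zero because $M_x,K_x\in\CH(x)$ and $n<0$. Thus $\beta$ has degree $m\leq0$ and vanishes at the generic points. By Proposition~\ref{prop:rigid}, $\beta=0$, and so $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:t}]
(i) By Theorem~\ref{theo:heart}, the functor $D^b(\CM_1(k))\to\DA_1(k)$ sends the heart into $\MM_1(k)$, so it is $t$-exact. The two $t$-structures therefore agree on compact objects. Both are generated by compact objects, so they are equal.

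(ii) An object which is $\leq n$ for all $n$ is right orthogonal to all shifts of $\DG_S$. It is zero because $\DG_S$ generates $\DA_1(S)$ (Proposition~\ref{prop:punctual}).

Suppose that $N\geq n$ for all $n$, and let $s\in S$. Since $\DG_S\subset\CH(S)$, every shift of $N_s$ lies in $\lla\CH(s)[2]\rra_+$. For $M\in\CH(s)$, the functor $\Hom(M,-)$ vanishes on this class, because $M$ is compact and $\mathrm{Ext}^{\geq2}$ vanishes in Theorem~\ref{theo:field}(i). So $N_s$ belongs to $\lla\CH(s)\rra$ and is right orthogonal to it. All stalks of $N$ are therefore zero, and $N=0$.

(iii) The first assertion is contained in Theorem~\ref{theo:heart}. For the second, we may assume that $S$ is connected, with generic point $\eta$. For $\mathbb M,\mathbb M'\in\CM_1(S)$, consider
\[
\CM_1(S)(\mathbb M,\mathbb M')\to\Hom^0_S(\Sigma^\infty\mathbb M,\Sigma^\infty\mathbb M')\to\CM_1(\eta^\perf)(\mathbb M,\mathbb M').
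\]
The second map is bijective by Proposition~\ref{prop:rigid} and Theorem~\ref{theo:field}(i). The composite is bijective by Lemma~\ref{lem:generic}. Hence so is the first map.

(iv) Having connected fibres, $G$ is of finite type, and $\Sigma^\infty G_\Q$ is compact. Over a perfect field, $G$ is an extension of a semi-abelian variety by an iterated extension of copies of $\Ga$. The motive of $\Ga\otimes\Q$ is zero, since scalar multiplication is an $\mathbb A^1$-homotopy between its zero and identity endomorphisms. So $\Sigma^\infty G_\Q[-1]\in\CH(S)$, and Theorem~\ref{theo:heart} applies.
\end{proof}

Since $\DA^1(S)=\DA_1(S)(-1)$, twisting gives the same statements for cohomological $1$-motives.

\appendix

\section{Deligne $1$-motives}\label{app:deligne}

The following is known (compare \cite[Appendix A]{PL} and \cite{PL2}).

\begin{lemma}\label{lem:generic}
Let $S$ be normal and connected, with function field $k$. Then $\CM_1(S)\to\CM_1(k^\perf)$ is fully faithful.
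\end{lemma}

\begin{proof}
The group schemes involved are flat and separated over $S$, so a morphism between two of them is determined by its base change to $k^\perf$. This gives faithfulness.

Let $(f_L,f_G):[L\to G]\to[L'\to G']$ be a morphism over $k^\perf$. Lattices over the normal scheme $S$ are representations of its \'etale fundamental group, which is a quotient of the Galois group of $k^\perf$. So $f_L$ extends to $S$. In positive characteristic, some Frobenius twist $f_G^{(q)}$ is defined over $k$. Hence so is $qf_G=\mathrm{Ver}\circ f_G^{(q)}\circ\mathrm{Fr}$, where $\mathrm{Fr}$ and $\mathrm{Ver}$ are the iterated Frobenius and Verschiebung. In characteristic zero, put $q=1$. Homomorphisms of semi-abelian schemes over a normal base extend from the generic point \cite[I.2.7]{FC}, so $qf_G$ extends to $S$. By the first paragraph, the extensions of $qf_L$ and $qf_G$ commute with the differentials.
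\end{proof}

\section{Motivic cohomology in weights $\leq0$}\label{app:coniveau}

\begin{lemma}\label{lem:coniveau}
Let $X$ be regular and $N\in\DA(X)$ dualisable. There is a convergent spectral sequence
\[
E_1^{c,n-c}=\bigoplus_{x\in X^{(c)}}H^{n-2c}(x,N(-c))\Longrightarrow H^n(X,N),
\]
whose edge map is restriction to the generic points.
\end{lemma}

\begin{proof}
This is the usual coniveau spectral sequence \cite{BO}. The localisation sequences for supports of codimension $\geq c$ and $\geq c+1$ form an exact couple, which converges because $\dim X$ is finite. By continuity, a point $x$ of codimension $c$ contributes $H^n(x,i^!N)$, where $i:x\to\Spec\mathcal O_{X,x}$. Since $N$ is dualisable, $i^!N\simeq N_x\otimes i^!\Q$. This is $N_x(-c)[-2c]$ by absolute purity.
\end{proof}

\begin{cor}\label{cor:weight0}
Let $X$ be regular. Then $H^*(X,\Q(-c))=0$ for $c>0$, and $H^*(X,\Q)$ is $\Q^{\pi_0(X)}$, placed in degree $0$.
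\end{cor}

\begin{proof}
For fields this is standard \cite{Voe,Canc}. The general case follows from Lemma~\ref{lem:coniveau}.
\end{proof}

\end{document}
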